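\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vac}{|0\rangle}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\labelenumi}{(\alph{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Short Proof of the Structure Theorem\\ for Quantum Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
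We give a short proof of the theorem of Kac and Wakimoto that the quantum
reduction of an affine superalgebra is concentrated in charge zero and is
freely generated by fields attached to the centralizer of the nilpotent
element. The proof uses only PBW symbols and the exactness of the Koszul
complex. It covers all good gradations and all levels.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the vertex algebras $W_k(\fg,x,f)$ of Kac, Roan and
Wakimoto \cite{KRW}. They depend on a number $k\in\CC$, a simple
finite-dimensional Lie superalgebra $\fg$ with an invariant form, a
$\frac12\ZZ$-gradation $\fg=\oplus_j\fg_j$ by eigenspaces of $\ad x$, and an
even element $f\in\fg_{-1}$ whose centralizer $\fg^f$ lies in
$\fg_{\leq}=\oplus_{j\leq0}\fg_j$. By definition, $W_k(\fg,x,f)$ is the
homology of a complex
\[
  \big(\C=V_k(\fg)\otimes F\,,\ d_0\big),
\]
where $V_k(\fg)$ is the universal affine vertex algebra and $F$ is a vertex
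algebra of free ghosts (see Section~\ref{sec:1}).

The structure theorem of Kac and Wakimoto \cite[Theorem~4.1]{KW} says that
this homology is concentrated in charge $0$ and is freely generated by fields
$J^{\{a\}}$, where $a$ runs over a basis of $\fg^f$. It also describes the
form of these fields. We prove all of this in Theorem~\ref{th:4.1}.

The fields $J^{\{a\}}$ lie in a subalgebra $\C^-$ of $\C$, which is usually
defined by a list of generators. Our starting point is a description that
needs no generators:
\begin{equation}\label{eq:0.1}
  \C^-=\{c\in\D\mid d_0c\in\D\},\qquad\text{where }\D=V_k(\fg_{\leq})\otimes F .
\end{equation}
The right-hand side is a vertex subalgebra and a subcomplex for trivial
reasons. A single cancellation shows that it contains the generators of
$\C^-$. When we pass to PBW symbols, $d_0$ becomes a Koszul differential. This
gives at once the equality \eqref{eq:0.1}, a basis of $\C^-$, and the fact
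that $\C^-$ and $\C$ have the same homology (Proposition~\ref{prop:4.1}). When
we change the degrees of the generators of $\C$, the restriction of $d_0$ to
$\C^-$ becomes another Koszul differential, and the theorem follows.

Symbols are discussed in Section~\ref{sec:2}, and the two homological lemmas
we need are proved in Section~\ref{sec:3}. We take from the literature only
the construction of the complex \cite{KRW} and textbook facts on vertex
algebras \cite{K}. An example is worked out in Section~\ref{sec:5}.

The theorem goes back to Feigin and Frenkel \cite{FF} for principal $f$, and
to de~Boer and Tjin \cite{BT} for integer gradations. The closest earlier
proofs are those of \cite{BT}, \cite[Chapter~15]{FB}, \cite{KW} and
\cite{DK}, which share one plan. One computes the brackets and the
differentials of the generators of $\C^-$, factors $\C$ as $\C^+\otimes\C^-$,
proves that $\C^+$ has trivial homology, applies the K\"unneth formula, and
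treats $\C^-$ by a spectral sequence or a similar filtration argument. In
\cite{KW} and \cite{DK} this relies on general results on the homology of
enveloping vertex algebras. The present proof needs neither the brackets of
the generators of $\C^-$ nor the exact formula for their differentials. It
also does without $\C^+$, the factorization, the K\"unneth formula and those
general results. Of the spectral sequence, only the subtraction of leading
terms is left. For Lie algebras there is also a geometric route \cite{AM},
\cite{GJ}, which requires the Li filtration, arc spaces of Slodowy slices and
a separate convergence argument.

Several ingredients are borrowed. The fields $J^{(v)}$ and the subalgebra
$\C^-$ come from \cite{BT} and \cite{KW}, and the subtraction of leading terms
is the ``tic-tac-toe'' of \cite{BT}. The view of a BRST differential as a
perturbed Koszul differential is that of Kostant and Sternberg \cite{KS}. Our
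second degree is a variant of the filtration in \cite{KW}. The description
\eqref{eq:0.1}, and its use to bypass the steps listed above, appear to be new.

The ground field is $\CC$. We identify fields with states and write $\partial$
for the translation operator. Polynomial algebras are supercommutative, and
elements are assumed homogeneous whenever their parity $p(\cdot)$ or their
weight is used.

\section{The reduction complex and its differential}
\label{sec:1}

We follow the conventions of \cite{KRW}, \cite{KW}. Let $\fg$ be a simple
finite-dimensional Lie superalgebra with a non-degenerate even supersymmetric
invariant form $(.\,|\,.)$. Let $x,f$ be a \emph{good pair}. This means that
$x$ and $f$ are even, $\fg=\oplus_{j\in\frac12\ZZ}\,\fg_j$ is the eigenspace
decomposition for $\ad x$, $f\in\fg_{-1}$, and $\fg^f\subset\fg_{\leq}$. Put
$\fg^f_j=\fg^f\cap\fg_j$ and $\fg_+=\oplus_{j>0}\fg_j$. We write $u=u_++u_{\leq}$
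for the decomposition of $u\in\fg=\fg_+\oplus\fg_{\leq}$.

The condition on $\fg^f$ is used in the following form: for $j\geq\frac12$, the map
\begin{equation}\label{eq:1.1}
  \fg_{1-j}\to\fg_j^*,\quad v\mapsto([f,v]\,|\,\cdot\,),\quad
  \text{is onto and has kernel }\fg^f_{1-j}.
\end{equation}
Indeed, if $u\in\fg_j$ is annihilated by the image, then
$(\fg_{1-j}\,|\,[f,u])=0$, so $[f,u]=0$ and hence $u=0$. The assertion about
the kernel is clear. In particular, the form $(f\,|\,[u,v])$ on $\fg_{1/2}$
is non-degenerate.

Fix a homogeneous basis $\{u_\alpha\}_{\alpha\in S}$ of $\fg$, where
$u_\alpha\in\fg_{m_\alpha}$ has parity $p(\alpha)$, and let
$[u_\alpha,u_\beta]=\sum_\gamma c^\gamma_{\alpha\beta}u_\gamma$. Let $S_+$ and
$S_{1/2}$ consist of the $\alpha$ with $m_\alpha>0$ and $m_\alpha=\frac12$,
respectively. The vertex algebra $\C=V_k(\fg)\otimes F$ has the following
\emph{generators}: the currents $u_\alpha$ $(\alpha\in S)$, the charged ghosts
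$\varphi_\alpha,\varphi^\alpha$ $(\alpha\in S_+)$ of parity
$p(\alpha)+\bar1$, and the neutral ghosts $\Phi_\alpha$ $(\alpha\in S_{1/2})$
of parity $p(\alpha)$. Up to skew-symmetry, their non-zero $\lambda$-brackets are
\begin{equation}\label{eq:1.2}
  [u_\lambda v]=[u,v]+\lambda k(u|v),\quad
  [{\varphi_\alpha}_\lambda\varphi^\beta]=\delta_{\alpha\beta},\quad
  [{\Phi_\alpha}_\lambda\Phi_\beta]=(f\,|\,[u_\alpha,u_\beta]).
\end{equation}
The basis $\{\Phi^\alpha\}$ dual to $\{\Phi_\alpha\}$ is defined by
$[{\Phi_\alpha}_\lambda\Phi^\beta]=\delta_{\alpha\beta}$.

Given a finite family of fields $\xi$, fix any total order on the modes
$\xi_{(-n)}$, $n\geq1$. An \emph{ordered monomial} in this family is a vector
\begin{equation}\label{eq:1.3}
  {\xi_1}_{(-n_1)}\cdots{\xi_r}_{(-n_r)}\vac\qquad(r\geq0,\ n_i\geq1),
\end{equation}
where the modes stand in the chosen order and no odd mode is repeated. Up to a
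non-zero factor, it is the normally ordered product of the
$\partial^{n_i-1}\xi_i$. By the definition of $\C$ and the PBW theorem, the
ordered monomials in the generators form a basis of $\C$.

There are two gradations of $\C$. The \emph{charge} is $1$ on $\varphi_\alpha$,
$-1$ on $\varphi^\alpha$, and $0$ on the other generators. The \emph{weight}
$\Delta$ is given by
\[
  \Delta(u_\alpha)=\Delta(\varphi_\alpha)=1-m_\alpha,\qquad
  \Delta(\varphi^\alpha)=m_\alpha,\qquad \Delta(\Phi_\alpha)=\tfrac12,
\]
and $\Delta(a_{(n)}b)=\Delta(a)+\Delta(b)-n-1$. The weight is defined for all
$k$. For $k\neq-h^\vee$ it is the conformal weight with respect to the
energy-momentum field $L$ of \cite[Section~2.2]{KRW}.

The differential is $d_0=\Res_z d(z)$, where
\begin{align*}
  d={}&\sum_{\alpha\in S_+}(-1)^{p(\alpha)}\no{u_\alpha\varphi^\alpha}
   -\tfrac12\sum_{\alpha,\beta,\gamma\in S_+}(-1)^{p(\alpha)p(\gamma)}
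     c^\gamma_{\alpha\beta}\,\no{\varphi_\gamma\varphi^\alpha\varphi^\beta}\\
   &+\sum_{\alpha\in S_+}(f|u_\alpha)\varphi^\alpha
   +\sum_{\alpha\in S_{1/2}}\no{\varphi^\alpha\Phi_\alpha}\,.
\end{align*}
It is an odd derivation of all products of $\C$ and commutes with $\partial$.
It preserves the weight and lowers the charge by $1$. One has $d_0^2=0$
\cite[Theorem~2.1]{KRW}, and $W_k(\fg,x,f)=\oplus_mH_m(\C,d_0)$, where $m$ is
the charge.

Put $\epsilon(v,\beta)=(-1)^{p(v)+p(\beta)}$. The action of $d_0$ on the
generators is read off from \eqref{eq:1.2} (see also \cite[(2.4)]{KRW}). We
need only this much:
\begin{align}
  d_0v&=-\sum_{\beta\in S_+}\epsilon(v,\beta)\,\no{[v,u_\beta]\varphi^\beta}
      +k\sum_{\beta\in S_+}(v|u_\beta)\,\partial\varphi^\beta\qquad(v\in\fg),
      \label{eq:1.4}\\
  d_0\varphi_\alpha&=u_\alpha+(f|u_\alpha)
      +\big(\text{a linear combination of the }\Phi_\beta,\
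      \no{\varphi_\beta\varphi^\gamma}\big),\label{eq:1.5}\\
  d_0\varphi^\alpha&=\big(\text{a linear combination of the }
      \no{\varphi^\beta\varphi^\gamma}\big),\qquad
  d_0\Phi^\alpha=\varphi^\alpha.\label{eq:1.6}
\end{align}
The sign of the first sum in \eqref{eq:1.4} comes from
$(-1)^{p(\beta)+p(v)(p(\beta)+1)}[u_\beta,v]=-\epsilon(v,\beta)[v,u_\beta]$.
The coefficient of $u_\alpha$ in \eqref{eq:1.5} is $1$ because
$[{\varphi^\alpha}_\lambda\varphi_\alpha]=(-1)^{p(\alpha)}$.

\section{Symbols and the fields $J^{(v)}$}
\label{sec:2}

We assign integer degrees to the generators of $\C$ in two ways:
\[
  \deg_1\xi=\begin{cases}3&\text{if $\xi$ is a current,}\\
                          1&\text{if $\xi$ is a ghost,}\end{cases}
  \qquad\qquad \deg_2\xi=4\Delta(\xi)-1 .
\]
The vacuum has degree $0$. For both choices,
\begin{equation}\label{eq:2.1}
  \text{every term of $[\xi_\lambda\eta]$ has degree less than }\deg\xi+\deg\eta .
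\end{equation}
Indeed, in \eqref{eq:1.2} we have $\deg[u,v]=\deg u+\deg v-3$, and a constant
term occurs only if the sum of the degrees is $6$ (for currents) or $2$ (for
ghosts).

Let $\deg$ be either of the two degrees. Give the monomial \eqref{eq:1.3} in
the generators the degree $\sum_i\deg\xi_i$, and let $\F_p\subset\C$ be the
span of the ordered monomials of degree at most $p$. Let $\cP$ be the
polynomial algebra in the variables $\partial^n\xi$, where $\xi$ is a
generator and $n\geq0$. Define a linear map $\sigma_p:\F_p\to\cP$ with kernel
$\F_{p-1}$ by sending a monomial \eqref{eq:1.3} of degree $p$ to
\begin{equation}\label{eq:2.2}
  \prod_{i=1}^r\frac{\partial^{n_i-1}\xi_i}{(n_i-1)!}\,.
\end{equation}
If $a\in\F_p\setminus\F_{p-1}$, we say that $a$ has degree $p$ and \emph{symbol}
$\sigma_p(a)$. For a subspace $U\subset\C$, let $\Gr U\subset\cP$ be the span
of the symbols of its non-zero elements. This is the associated graded space of $U$.

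The next two lemmas are standard. We include the proofs because $\deg_2$ takes
negative values.

\begin{lemma}\label{lem:2.1}
If $a\in\F_p$ and $b\in\F_q$, then $\partial a\in\F_p$, $\no{ab}\in\F_{p+q}$, and
\[
  \sigma_p(\partial a)=\partial\sigma_p(a),\qquad
  \sigma_{p+q}(\no{ab})=\sigma_p(a)\,\sigma_q(b).
\]
\end{lemma}

\begin{proof}
Consider a vector \eqref{eq:1.3} in the generators, of total degree $p$, but
allow arbitrary $n_i\in\ZZ$ and an arbitrary order. By \eqref{eq:2.1}, the
supercommutator of two adjacent modes contributes shorter products of smaller
degree. The square of an odd mode is half of such a supercommutator. Reordering
and using induction on $r$, we find that the vector lies in $\F_p$. Its image
under $\sigma_p$ is \eqref{eq:2.2} if all $n_i\geq1$, and is $0$ otherwise.

Now let $a$ and $b$ be ordered monomials. The claim for $\partial a$ follows
from $[\partial,\xi_{(-n)}]=n\xi_{(-n-1)}$. The field of $a$ is the normally
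ordered product of the fields $\partial_z^{n_i-1}\xi_i(z)/(n_i-1)!$. Hence
$\no{ab}=a_{(-1)}b$ is a finite linear combination of vectors obtained by
applying to $b$ one mode of each $\xi_i$. The only term made entirely of
creation operators is ${\xi_1}_{(-n_1)}\cdots{\xi_r}_{(-n_r)}b$. This proves
the claim for $\no{ab}$.
\end{proof}

\begin{lemma}\label{lem:2.2}
Let $b_i$ be elements of a subspace $U\subset\C$ whose symbols are linearly
independent. Then the $b_i$ are linearly independent, and the degree of a
non-zero linear combination of them is the largest degree of a $b_i$ occurring
in it. If, in addition, their symbols span $\Gr U$ and $U\cap\F_{-1}=0$, then
the $b_i$ form a basis of $U$.
\end{lemma}

\begin{proof}
The symbols of the terms of largest degree cannot cancel. For the last
assertion, subtract from an element of $U$ a combination of the $b_i$ with the
same degree and symbol, and repeat.
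\end{proof}

The second degree is chosen for the following consequence of
Lemma~\ref{lem:2.1}. Let $c$ be a normally ordered product, with any
bracketing, of $r\geq1$ factors $\partial^{n_i}\xi_i$, where
$\deg_2\xi_i=4\Delta(\xi_i)-1$. Then
\begin{equation}\label{eq:2.3}
  \deg_2c\leq4\Delta(c)-r-4\textstyle\sum_in_i .
\end{equation}
Thus $\deg_2c<4\Delta(c)-1$, unless $c$ is a single factor without derivatives.

For $u\in\fg$ define $\varphi_u$ linearly in $u$, by
$\varphi_{u_\alpha}=\varphi_\alpha$ for $\alpha\in S_+$ and $\varphi_u=0$ for
$u\in\fg_{\leq}$. As in \cite{BT}, \cite{KW}, attach to $v\in\fg_{-j}$, $j\geq0$,
the following field of charge $0$ and weight $1+j$:
\[
  J^{(v)}=v+\sum_{\beta\in S_+}\epsilon(v,\beta)\,
  \no{\varphi_{[v,u_\beta]}\varphi^\beta}\,.
\]

\begin{lemma}\label{lem:2.3}
\begin{enumerate}
\item For both degrees, $J^{(v)}$ has the same degree and symbol as $v$.
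\item One has
\[
  d_0J^{(v)}=\sum_{\beta\in S_+}([f,v]\,|\,u_\beta)\,\varphi^\beta
   -\sum_{\beta\in S_+}\epsilon(v,\beta)\,\no{[v,u_\beta]_{\leq}\,\varphi^\beta}+R_v\,,
\]
where $R_v$ is a linear combination of the $\partial\varphi^\beta$ and of
normally ordered products of two or three ghosts.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $2<3$ for $\deg_1$, and from \eqref{eq:2.3} for $\deg_2$.
For (b), apply the Leibniz rule. By \eqref{eq:1.5} and \eqref{eq:1.6}, the
differential of the sum in $J^{(v)}$ equals
\[
  \sum_{\beta\in S_+}\epsilon(v,\beta)\Big(\no{[v,u_\beta]_+\,\varphi^\beta}
  +(f\,|\,[v,u_\beta])\,\varphi^\beta\Big)
\]
plus products of two or three ghosts. Here we used that $(f|\fg_{\leq})=0$.
Now add \eqref{eq:1.4}. The terms with $[v,u_\beta]_+$ cancel. Finally,
$(f\,|\,[v,u_\beta])=([f,v]\,|\,u_\beta)$, and this number is zero unless
$\epsilon(v,\beta)=1$.
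\end{proof}

\section{Two lemmas on homology}
\label{sec:3}

Both lemmas are well known. In the first one, $w$, $y$ and $\bar y$ denote
families of even or odd variables, possibly infinite, where $y_i$ and
$\bar y_i$ have opposite parities.

\begin{lemma}[Koszul complex]\label{lem:3.1}
Let $\delta$ be the odd derivation of $\CC[w,y,\bar y]$ with
$\delta y_i=\bar y_i$ and $\delta\bar y_i=\delta w_l=0$.
\begin{enumerate}
\item The ideal generated by the $y_i$ and $\bar y_i$ is an acyclic subcomplex,
complementary to $\CC[w]$.
\item If $q$ and $\delta q$ both lie in $\CC[w,y]$, then $q\in\CC[w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be the odd derivation with $\kappa\bar y_i=y_i$ and
$\kappa y_i=\kappa w_l=0$. The derivation $N=\delta\kappa+\kappa\delta$
multiplies a monomial by its total degree in $y$ and $\bar y$. It commutes
with $\delta$ and is invertible on the ideal, which proves (a). In (b) we have
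$\kappa q=\kappa\delta q=0$, hence $Nq=0$.
\end{proof}

\begin{lemma}\label{lem:3.2}
Let $V=\oplus_mV_m$ be a complex, with $dV_m\subset V_{m-1}$. Let
$0=\F_{-1}\subset\F_0\subset\cdots$ be an exhaustive filtration of $V$ by
graded subspaces, such that $d\F_p\subset\F_{p+s}$ for a fixed $s\geq0$. Suppose
that the induced differential of degree $s$ on $\Gr V$ has no homology in
charge $m$. Then every closed $c\in V_m\cap\F_p$ equals $db$ for some
$b\in V_{m+1}\cap\F_{p-s}$.
\end{lemma}

\begin{proof}
The class of $c$ in $\F_p/\F_{p-1}$ is closed, hence exact. So
$c-db\in\F_{p-1}$ for some $b\in V_{m+1}\cap\F_{p-s}$. Apply induction on $p$.
\end{proof}

\section{The subcomplex $\C^-$ and the structure theorem}
\label{sec:4}

Let $\C^-$ be the vertex subalgebra of $\C$ generated by the fields
\begin{equation}\label{eq:4.1}
  J^{(u_\alpha)}\ \ (m_\alpha\leq0),\qquad\varphi^\alpha\ \ (\alpha\in S_+),
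  \qquad\Phi_\alpha\ \ (\alpha\in S_{1/2}).
\end{equation}
Let $\cP^-\subset\cP$ be the polynomial algebra in the derivatives of the
$u_\alpha$ $(m_\alpha\leq0)$, $\varphi^\alpha$ and $\Phi_\alpha$. By
Lemmas~\ref{lem:2.1} and \ref{lem:2.3}(a), for both degrees,
\begin{equation}\label{eq:4.2}
  \text{the symbols of the ordered monomials in \eqref{eq:4.1} form a basis of }\cP^-.
\end{equation}
Let $\D=V_k(\fg_{\leq})\otimes F$ be the vertex subalgebra generated by
$\fg_{\leq}$ and all the ghosts. Since $\fg_{\leq}$ is a subalgebra of $\fg$,
it is spanned by the ordered monomials in the generators that contain no
current from $\fg_+$.

\begin{proposition}\label{prop:4.1}
\begin{enumerate}
\item $\C^-=\{c\in\D\mid d_0c\in\D\}$. In particular, $\C^-$ is a subcomplex of $\C$.
\item The ordered monomials in the fields \eqref{eq:4.1} form a basis of $\C^-$.
\item The inclusion $\C^-\subset\C$ induces an isomorphism in homology.
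\end{enumerate}
\end{proposition}

\begin{proof}
Let $\E=\{c\in\D\mid d_0c\in\D\}$. This is a vertex subalgebra because $d_0$
is a derivation, and a subcomplex because $d_0^2=0$. It contains the fields
\eqref{eq:4.1}, by \eqref{eq:1.6} and Lemma~\ref{lem:2.3}(b). Hence
$\C^-\subset\E$.

We use the degree $\deg_1$, for which $\F_{-1}=0$. By
\eqref{eq:1.4}--\eqref{eq:1.6}, $d_0\varphi_\alpha$ has degree $3$ and symbol
$u_\alpha$, while $d_0$ raises the degree of every other generator by at most
$1$. By Lemma~\ref{lem:2.1}, it follows that $d_0\F_p\subset\F_{p+2}$ and
\[
  \sigma_{p+2}(d_0c)=\delta_1\sigma_p(c)\qquad(c\in\F_p),
\]
where $\delta_1$ is the odd derivation of $\cP$ that sends
$\partial^n\varphi_\alpha$ to $\partial^nu_\alpha$ $(\alpha\in S_+)$ and kills
the other variables. This is the setting of Lemma~\ref{lem:3.1}, with
\[
  y=\{\partial^n\varphi_\alpha\},\qquad\bar y=\{\partial^nu_\alpha\}_{\alpha\in S_+},
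  \qquad\CC[w]=\cP^-,\qquad\CC[w,y]=\Gr\D .
\]

If $q$ is the symbol of an element of $\E$, then both $q$ and $\delta_1q$ lie
in $\Gr\D$. By Lemma~\ref{lem:3.1}(b), $q\in\cP^-$. Thus $\Gr\E\subset\cP^-$.
By \eqref{eq:4.2} and Lemma~\ref{lem:2.2}, the ordered monomials in
\eqref{eq:4.1} form a basis of $\E$. They lie in $\C^-$, so (a) and (b) follow.

Finally, $\Gr(\C/\C^-)=\cP/\cP^-$ is acyclic by Lemma~\ref{lem:3.1}(a). Hence
$\C/\C^-$ is acyclic by Lemma~\ref{lem:3.2}, and this is (c).
\end{proof}

We come to the structure theorem.

\begin{theorem}[Kac--Wakimoto]\label{th:4.1}
Let $\fg$ and the good pair $x,f$ be as in Section~\ref{sec:1}, and let $k\in\CC$.
\begin{enumerate}
\item For every $a\in\fg^f_{-j}$, $j\geq0$, there is a $d_0$-closed field
$J^{\{a\}}\in\C^-$ of weight $1+j$ such that $J^{\{a\}}-J^{(a)}$ is a linear
combination of normally ordered products of the $J^{(v)}$ with $v\in\fg_{-s}$,
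$0\leq s<j$, the $\Phi_\alpha$, and their derivatives.
\item Let $\{a_i\}$ be a homogeneous basis of $\fg^f$, and let $J^{\{a_i\}}$
be any fields as in {\rm(a)}. The classes of the ordered monomials in the
$J^{\{a_i\}}$ form a basis of $W_k(\fg,x,f)$. In other words, these fields
strongly generate $W_k(\fg,x,f)$ and satisfy the PBW theorem.
\item $H_m(\C,d_0)=0$ for $m\neq0$, so that $W_k(\fg,x,f)=H_0(\C,d_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:4.1}(c), we may replace $\C$ by $\C^-$. We now use
the degree $\deg_2$, which is positive on the fields \eqref{eq:4.1}. By
Proposition~\ref{prop:4.1}(b), \eqref{eq:4.2} and Lemma~\ref{lem:2.2}, the
space $\C^-\cap\F_p$ is spanned by the ordered monomials in \eqref{eq:4.1} of
degree at most $p$. Hence $\C^-\cap\F_{-1}=0$ and $\Gr\C^-=\cP^-$.

Let $\xi$ be one of the fields \eqref{eq:4.1}. Then $d_0\xi$ is given by
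\eqref{eq:1.6} or Lemma~\ref{lem:2.3}(b), and has weight $\Delta(\xi)$. By
\eqref{eq:2.3}, its terms have degree at most $4\Delta(\xi)-1=\deg_2\xi$, and
only the single generators without derivatives reach this degree. By
Lemma~\ref{lem:2.1}, $d_0$ therefore preserves the filtration of $\C^-$. It
induces on $\cP^-$ the odd derivation $\delta_2$ that commutes with $\partial$
and satisfies
\[
  \delta_2v=\sum_{\beta\in S_+}([f,v]\,|\,u_\beta)\,\varphi^\beta\quad(v\in\fg_{\leq}),
  \qquad\delta_2\Phi^\alpha=\varphi^\alpha,\qquad\delta_2\varphi^\alpha=0 .
\]
For $m_\alpha=\frac12$ put $y^\alpha=\Phi^\alpha$. For $m_\alpha\geq1$ use
\eqref{eq:1.1} to choose $y^\alpha\in\fg_{1-m_\alpha}$, of parity $p(\alpha)$,
with $\delta_2y^\alpha=\varphi^\alpha$. By \eqref{eq:1.1} again, the latter
elements together with the $a_i$ form a basis of $\fg_{\leq}$. So
$(\cP^-,\delta_2)$ is the complex of Lemma~\ref{lem:3.1}, this time with
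\[
  w=\{\partial^na_i\},\qquad y=\{\partial^ny^\alpha\},\qquad
  \bar y=\{\partial^n\varphi^\alpha\}.
\]
The charge of a monomial is minus its degree in $\bar y$. By
Lemma~\ref{lem:3.1}(a), $\delta_2$ has no homology in non-zero charge.
Lemma~\ref{lem:3.2}, with $s=0$, now proves (c).

To prove (a), let $p=\deg_2J^{(a)}=4j+3$. Since $\delta_2a=0$, the element
$d_0J^{(a)}$ lies in $\F_{p-1}$. It is closed and has charge $-1$. By
Lemma~\ref{lem:3.2}, it equals $d_0b$ for some $b\in\C^-\cap\F_{p-1}$ of
charge $0$. Passing to a homogeneous component, we may assume that $b$ has the
weight and parity of $J^{(a)}$. Put $J^{\{a\}}=J^{(a)}-b$, and expand $b$ in
the ordered monomials in \eqref{eq:4.1}. These contain no $\varphi^\alpha$,
because their charge is $0$. They contain no $J^{(v)}$ with $v\in\fg_{-s}$,
$s\geq j$, because their degree is less than $4j+3$. This proves (a).

Since $\C^-$ has no elements of positive charge, (c) identifies
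$W_k(\fg,x,f)$ with the vertex subalgebra $W$ of closed elements of charge $0$
in $\C^-$. The symbol of an element of $W$ lies in $\CC[w,y]$ and is killed by
$\delta_2$. Hence $\Gr W\subset\CC[w]$, by Lemma~\ref{lem:3.1}(b). On the
other hand, any field $J^{\{a\}}$ as in (a) has symbol $a$. Indeed, each
product of weight $1+j$ in $J^{\{a\}}-J^{(a)}$ has two or more factors or
contains a derivative, so \eqref{eq:2.3} applies. Thus the ordered monomials in
the $J^{\{a_i\}}$ lie in $W$, and by Lemma~\ref{lem:2.1} their symbols form a
basis of $\CC[w]$. By Lemma~\ref{lem:2.2} they form a basis of $W$, which
proves (b).
\end{proof}

\begin{remark}
By Proposition~\ref{prop:4.1}(a), every closed element of $\D$ lies in $\C^-$.
Hence $W_k(\fg,x,f)$ is the algebra of closed elements of charge $0$ in
$V_k(\fg_{\leq})\otimes F$. This description does not mention the fields $J^{(v)}$.
\end{remark}

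\begin{remark}
The passage to $\C^-$ has to come first, because $\deg_2$ is in general
unbounded below on $\C$. The level $k$ enters the proof only through terms of
lower degree, so the critical level needs no separate treatment.
\end{remark}

\section{An example}
\label{sec:5}

Let $\fg=s\ell_2$, with $[x,e]=e$, $[x,f]=-f$, $[e,f]=x$ and $(e|f)=\frac12$.
There is one pair of ghosts $\varphi,\varphi^*$. We have $J^{(f)}=f$, and we
put $J=J^{(x)}=x+\no{\varphi\varphi^*}$. Then
\[
  d_0J=\tfrac12\varphi^*,\qquad
  d_0f=\no{x\varphi^*}+\tfrac k2\,\partial\varphi^* .
\]
For the second degree, $f$ has degree $7$, while $d_0f$ has degree $6$ and
symbol $x\varphi^*=\delta_2(x^2)$. Following the proof of Lemma~\ref{lem:3.2},
we subtract
\[
  d_0\no{JJ}=\tfrac12\big(\no{\varphi^*J}+\no{J\varphi^*}\big)
  =\no{x\varphi^*}-\tfrac12\,\partial\varphi^* .
\]
The remainder is $\frac{k+1}2\,\partial\varphi^*=(k+1)\,d_0\partial J$. Hence
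\[
  J^{\{f\}}=f-\no{JJ}-(k+1)\,\partial J .
\]
For $k\neq-2$ this is $-(k+2)$ times the Virasoro field, in agreement with
\cite[Theorem~5.1(c)]{KW}.

\end{document}
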